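\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=14cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fin}{\hfill$\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\title{On the convergence of convex Cauchy surfaces to the initial
singularity of a flat spacetime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte d'un th\'eor\`eme de Belraouti sur la
d\'eg\'en\'erescence des surfaces de Cauchy convexes d'un espace-temps plat en un
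arbre r\'eel. Elle repose sur une int\'egration le long d'une g\'eod\'esique.

\vskip 0.5\baselineskip
\noindent{\bf Abstract.}
Belraouti proved that, in a flat maximal $(2+1)$-spacetime with a closed Cauchy
surface of genus at least two, the levels of a quasi-concave time function
degenerate to the real tree dual to Mess's lamination. We give a short proof. One
integration along a geodesic shows that the retraction of a convex Cauchy surface
onto the initial singularity increases distances by at most the maximum of the
cosmological time on the surface. The opposite estimate holds because intrinsic
distances on a Cauchy surface are at most the lengths of chords.

\section{Introduction}

By a spacetime we mean a connected Lorentzian manifold with an orientation and a
time orientation. A \emph{Cauchy surface} is a spacelike hypersurface that each
inextendible causal curve crosses exactly once. A flat spacetime is called $MGHC$
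if it has a compact Cauchy surface and no proper flat extension in which that
surface is still a Cauchy surface. We work in dimension $2+1$, where
\emph{non-elementary} means that the Cauchy surfaces have genus at least two.

Mess \cite{Mess} classified these spacetimes; see \cite{Barbot,Bonsante} for higher
dimensions. For one of its two time orientations, a non-elementary flat $MGHC$
spacetime is future complete. It is then the spacetime $M(S,\lambda)$ built from a
closed hyperbolic surface $S$ and a measured geodesic lamination $\lambda$ on $S$.

A time function is \emph{quasi-concave} if each of its levels has a convex future.
This holds for the cosmological time, the $CMC$ time \cite{ABBZ} and the $K$-time
\cite{BBZ}. Benedetti and Guadagnini \cite{BG} observed that the cosmological levels
degenerate to the real tree dual to $\lambda$ (see \cite{Bonsante,BB} for proofs),
and conjectured the same for the $CMC$ levels. Andersson \cite{Andersson} treated
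the case of a multicurve. Belraouti \cite{Bel1} then settled the question for all
quasi-concave times. His proof uses the expansion of lengths under two gradient
flows, extracts limiting pseudo-distances by Ascoli's theorem, and shows that their
length spectra agree. It concludes with Bonsante's convergence theorem for the
cosmological time and the fact that every segment of the tree lies on a translation
axis. His extension to higher dimensions \cite{Bel2} also works with the flows and
their limiting pseudo-distances, and reduces to the cosmological case.

The proof below needs none of these tools. It compares a single level $F$ directly
with the initial singularity $\Sigma$. If $\tau$ is the cosmological time and $r$
the retraction onto $\Sigma$, we show that in the universal cover
\[
 d_\Sigma\big(r(p),r(q)\big)-\max_F\tau\ \le\ d_F(p,q)\ \le\ |p-q|
 \qquad (p,q\in F),
\]
where $|p-q|$ is the Minkowski length of the chord. The first inequality bounds the
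limiting distance from below. The second, summed along a polygon inscribed in
$\Sigma$, bounds it from above. We quote only the standard description of the
spacetime and of $\Sigma$ (Propositions~\ref{pro:structure} and~\ref{pro:tree}).
Both are also background in \cite{Bel1}, and neither is a convergence statement.

The first inequality is the contribution of this note; we have not found it in the
literature. For cosmological levels it holds without the error term, as Bonsante
notes in the proof of \cite[Proposition~7.8]{Bonsante}. The second comes from Mess's
remark that orthogonal projection onto a spacelike plane does not shorten spacelike
curves \cite{Mess}. Marking all the levels by the cosmological gradient lines is an
idea taken from \cite{Bel1}. Here is the statement to be proved.

\begin{theo}[{Belraouti \cite[Th\'eor\`eme~1.1]{Bel1}}]\label{th:main}
Let $T$ be a $C^2$ quasi-concave Cauchy time function on a future complete,
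non-elementary, flat $MGHC$ spacetime $M(S,\lambda)$. As the time decreases to its
infimum, the universal covers of the levels of $T$ converge, in the equivariant
Hausdorff--Gromov topology, to the real tree dual to $(S,\lambda)$. The limit is thus
the same for all such $T$.
\end{theo}

\section{The real tree dual to a lamination}

Put $\Gamma=\pi_1(S)$ and lift $\lambda$ to the universal cover of $S$. Replace each
leaf carrying an atom by a strip of parallel leaves whose transverse width is the
mass of the atom. The infimum of the transverse measures of the paths between two
points is then a pseudo-distance. Its metric quotient is a real tree with an
isometric action of $\Gamma$, the \emph{dual tree} $\mathcal T(S,\lambda)$; see
\cite{BG} or \cite[Section~3.7]{BB}.

\begin{defi}[\cite{Paulin}]\label{def:gromov}
Let $\Gamma$ act by isometries on metric spaces $(Y,d)$ and $(Y_a,d_a)$, $a>0$. We
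say that $Y_a\to Y$ as $a\to0$ in the \emph{equivariant Hausdorff--Gromov topology}
if the following holds. Given $x^1,\dots,x^k\in Y$, a finite set $P\subset\Gamma$ and
$\eta>0$, for all small $a$ there are $x^1_a,\dots,x^k_a\in Y_a$ such that
\[
 \big|d_a(x^i_a,\gamma x^j_a)-d(x^i,\gamma x^j)\big|<\eta
 \qquad(1\le i,j\le k,\ \gamma\in P).
\]
\end{defi}

The formulation with compact subsets of $Y$ reduces to this one by taking finite
nets.

\section{The initial singularity}

Let $\ps{\cdot}{\cdot}$ be the product of signature $(-,+,+)$ on $\R^{1,2}$, and
$\Hyp$ the hyperboloid of future unit timelike vectors. We write
$|v|=\sqrt{\ps vv}$ when $v$ is not timelike. The word \emph{Lipschitz} refers to the
Euclidean norm $\|\cdot\|$.

The spacetime $M(S,\lambda)$ is a quotient $\Omega/\Gamma$, where $\Gamma$ acts by
affine isometries and $\Omega\subset\R^{1,2}$ is an open convex set containing the
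timelike future of each point of $\overline\Omega$ \cite{Mess}. The
\emph{cosmological time} $\tau(p)$ is the supremum of the proper times of the
timelike curves of $\Omega$ with future endpoint $p$.

\begin{prop}[{\cite{Mess}, \cite[Section~4]{Bonsante}}]\label{pro:structure}
The function $\tau:\Omega\to(0,\infty)$ is continuous and $\Gamma$-invariant, and its
levels are compact modulo $\Gamma$. There are continuous equivariant maps
$r:\Omega\to\partial\Omega$ and $N:\Omega\to\Hyp$ such that
\begin{equation}\label{eq:support}
 p=r(p)+\tau(p)N(p),\qquad \ps{z-r(p)}{N(p)}\le0
 \qquad(p\in\Omega,\ z\in\overline\Omega).
\end{equation}
Along the \emph{gradient line} $r(p)+tN(p)$, $t>0$, the maps $r$ and $N$ are constant
and $\tau=t$.\fin
\end{prop}

The \emph{initial singularity} is the set $\Sigma=r(\Omega)$. The next lemma is the
Lorentzian form of a familiar property of the projection onto a convex set. It is
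essentially in \cite{Bonsante,BB}, and we include its proof.

\begin{lemm}\label{le:retraction}
The map $r$ is locally Lipschitz. For $p,q\in\Omega$, the vector $r(p)-r(q)$ is
spacelike or zero, and
\begin{equation}\label{eq:firm}
 |r(p)-r(q)|^2\le\ps{r(p)-r(q)}{p-q}.
\end{equation}
\end{lemm}

\begin{proof}
Put $v=r(p)-r(q)$. By \eqref{eq:support}, $\ps v{N(p)}\ge0\ge\ps v{N(q)}$. So $v$ is
orthogonal to some point $m$ of the hyperbolic segment $[N(p),N(q)]$, and is
spacelike or zero. Moreover,
\[
 \ps v{p-q}=|v|^2+\tau(p)\ps v{N(p)}-\tau(q)\ps v{N(q)}\ge|v|^2 .
\]
If $p,q$ stay in a compact subset of $\Omega$, then $m$ stays in a compact subset of
$\Hyp$, so $\|\cdot\|^2\le C|\cdot|^2$ on $m^\perp$ with a uniform constant $C$.
Hence $\|v\|^2\le C|v|^2\le C\|v\|\,\|p-q\|$.
\end{proof}

In particular, the velocity of a Lipschitz curve $\sigma$ in $\Sigma$ is never
timelike, and $\sigma$ has a length $\ell(\sigma)=\int|\sigma'|$. Let $d_\Sigma(x,y)$
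be the infimum of the lengths of such curves from $x$ to $y$.\footnote{In \cite{Bel1}
the curves may run through the whole achronal set $\partial\Omega$.
Section~\ref{sec:time} applies unchanged with that convention, so the two distances
on $\Sigma$ agree.} The following result serves only to give the limit its name.

\begin{prop}[{\cite[Proposition~3.7.2]{BB}}]\label{pro:tree}
The space $(\Sigma,d_\Sigma)$ is $\Gamma$-equivariantly isometric to
$\mathcal T(S,\lambda)$.\fin
\end{prop}

\section{Quasi-concave time functions}\label{sec:time}

Let $T$ be a $C^2$ Cauchy time function, lifted to $\Omega$ and normalised to
increase strictly from $0$ to $\infty$ along every inextendible causal curve. Its
levels $F_a=T^{-1}(a)$ are $\Gamma$-invariant $C^2$ spacelike Cauchy surfaces of
$\Omega$. They are compact modulo $\Gamma$, hence complete. Let $d_a$ be the intrinsic
distance of $F_a$ and $n$ its future unit normal, and put
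\[
 \eps_a=\max_{F_a}\tau .
\]

\begin{defi}
The function $T$ is \emph{quasi-concave} if the future of every $F_a$ is convex.
\end{defi}

We assume this from now on. It is used only through the fact that $F_a$ lies in the
future of its tangent planes:
\begin{equation}\label{eq:convex}
 \ps{q-p}{n(p)}\le0\qquad(p,q\in F_a).
\end{equation}

\begin{lemm}\label{le:levels}
\leavevmode
\begin{enumerate}
\item[(i)] $\eps_a\to0$ as $a\to0$.
\item[(ii)] For $x\in\partial\Omega$ and $v\in\Hyp$, there is $t\in(0,\eps_a]$ such
that $x+tv\in F_a$.
\item[(iii)] For $p,q\in F_a$, one has $d_a(p,q)\le|p-q|$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Given $\eta>0$, the function $T$ has a minimum $a_0>0$ on $\{\tau=\eta\}$. It
increases along the gradient lines, so $T\ge a_0$ on $\{\tau\ge\eta\}$. Thus
$\eps_a<\eta$ for $a<a_0$.

(ii) The ray $x+tv$, $t>0$, is an inextendible timelike curve of $\Omega$, so it
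meets $F_a$. At that point $t\le\tau(x+tv)\le\eps_a$, by the definition of $\tau$.

(iii) Suppose $p\ne q$. The segment $[p,q]\subset\Omega$ meets $F_a$ twice, so it is
spacelike. Choose $m\in\Hyp$ orthogonal to it, and let $\pi$ be the orthogonal
projection onto the Euclidean plane $m^\perp$. Each line parallel to $m$ meets
$\Omega$ in an inextendible timelike curve, so it crosses $F_a$ exactly once, and
transversally. Hence $\pi:F_a\to m^\perp$ is a diffeomorphism. It does not decrease
lengths, since $|\pi u|^2=\ps uu+\ps um^2$. Therefore
$d_a(p,q)\le|\pi(p-q)|=|p-q|$.
\end{proof}

We come to the main estimate.

\begin{prop}\label{pro:lower}
For all $p,q\in F_a$,
\[
 d_\Sigma\big(r(p),r(q)\big)\le d_a(p,q)+\eps_a .
\]
\end{prop}

\begin{proof}
Let $L=d_a(p,q)$ and let $c:[0,L]\to F_a$ be a shortest path from $p$ to $q$, with
unit speed. It is a $C^2$ geodesic,\footnote{The $C^2$ regularity of $F_a$ is enough.
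In a chart the metric $g$ is $C^1$ and $c$ is a Lipschitz minimiser of the energy, so
$g_{ij}\dot c^j$ agrees almost everywhere with a primitive of
$\frac12\partial_ig_{jk}\dot c^j\dot c^k$. Thus $\dot c$ is continuous, then $C^1$,
and the geodesic equation holds.} so $c''=\kappa n$ for some function $\kappa$.
Expanding \eqref{eq:convex} to second order along $c$ gives $\kappa\ge0$. Set
\[
 \sigma=r\circ c,\qquad w=c-\sigma,\qquad \varphi=-\ps w{c'} .
\]
These maps are Lipschitz by Lemma~\ref{le:retraction}, and $w=\tau(c)N(c)$ is future
timelike.

We first bound $\varphi$ at a given point of $[0,L]$. By Lemma~\ref{le:levels}(ii),
$\sigma+tn\in F_a$ for some $t\le\eps_a$. Then \eqref{eq:convex} gives
$\ps{\sigma+tn-c}{n}\le0$, that is, $-\ps wn\le t$. As $w$ is timelike, its component
tangent to $F_a$ is shorter than its normal component. Hence
\begin{equation}\label{eq:bound}
 |\varphi|\le-\ps wn\le\eps_a .
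\end{equation}

Next we differentiate $\varphi$. We have $\ps w{c''}=\kappa\ps wn\le0$. Applying
\eqref{eq:firm} to $c(s+h)$ and $c(s)$, dividing by $h^2$ and letting $h\to0$, we get
$\ps{\sigma'}{c'}\ge|\sigma'|^2$ almost everywhere. So, almost everywhere,
\[
 \varphi'=\ps{\sigma'}{c'}-1-\ps w{c''}\ \ge\ |\sigma'|^2-1\ \ge\
 2\big(|\sigma'|-1\big).
\]
Integrating over $[0,L]$ and using \eqref{eq:bound} gives
$2\eps_a\ge2(\ell(\sigma)-L)$. Since $\sigma$ joins $r(p)$ to $r(q)$ in $\Sigma$, the
proposition follows.
\end{proof}

\begin{rmq}
The function $\varphi$ is the derivative of $\tau^2/2$ along $c$. The computation thus
combines, in an explicit form, two classical ideas: the semiconvexity of the
cosmological time \cite{AGH}, and Liberman's observation that a geodesic of a convex
surface bends to one side only.
\end{rmq}

\begin{prop}\label{pro:upper}
Let $a_j\to0$, and let $p_j,q_j\in F_{a_j}$ converge in $\R^{1,2}$ to $x,y\in\Sigma$.
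Then
\[
 \limsup_{j\to\infty}d_{a_j}(p_j,q_j)\le d_\Sigma(x,y).
\]
\end{prop}

\begin{proof}
Let $\sigma:[0,1]\to\Sigma$ be a Lipschitz curve from $x$ to $y$. Fix $k\ge1$ and put
$x_i=\sigma(i/k)$. By Lemma~\ref{le:levels}(i) and (ii), each $x_i$ is a limit of
points of $F_{a_j}$; for $x_0$ and $x_k$ we take $p_j$ and $q_j$. The triangle
inequality and Lemma~\ref{le:levels}(iii) give
\[
 \limsup_{j\to\infty}d_{a_j}(p_j,q_j)\le\sum_{i=1}^k|x_i-x_{i-1}|
 =\int_0^1|\sigma_k'| ,
\]
where $\sigma_k$ is the piecewise affine interpolation of $\sigma$ at the points
$i/k$. The $\sigma_k'$ are difference quotients of $\sigma$, so they are uniformly
bounded and tend to $\sigma'$ almost everywhere. By dominated convergence, the right
side tends to $\ell(\sigma)$ as $k\to\infty$. Now take the infimum over $\sigma$.
\end{proof}

Identify the space $X$ of gradient lines with the level $\{\tau=1\}$. For $\xi\in X$,
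let $\xi_a$ be the point where the gradient line through $\xi$ meets $F_a$. Then
\begin{equation}\label{eq:marking}
 r(\xi_a)=r(\xi),\qquad \|\xi_a-r(\xi)\|\le\eps_a\|N(\xi)\|,\qquad
 (\gamma\xi)_a=\gamma\xi_a\quad(\gamma\in\Gamma).
\end{equation}
Put $\delta_a(\xi,\zeta)=d_a(\xi_a,\zeta_a)$ and
$\delta_0(\xi,\zeta)=d_\Sigma(r(\xi),r(\zeta))$.

\begin{cor}\label{cor:uniform}
As $a\to0$, $\delta_a$ tends to $\delta_0$ uniformly on compact subsets of
$X\times X$.
\end{cor}

\begin{proof}
Being locally Lipschitz, $r$ maps short segments of $\Omega$ to short curves of
$\Sigma$, so $\delta_0$ is continuous. It therefore suffices to show that
$\delta_{a_j}(\xi^j,\zeta^j)\to\delta_0(\xi,\zeta)$ whenever $a_j\to0$, $\xi^j\to\xi$
and $\zeta^j\to\zeta$. The lower limit is at least $\delta_0(\xi,\zeta)$, because
$\delta_a\ge\delta_0-\eps_a$ by Proposition~\ref{pro:lower}. By \eqref{eq:marking},
$\xi^j_{a_j}\to r(\xi)$ and $\zeta^j_{a_j}\to r(\zeta)$, so the upper limit is at most
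$\delta_0(\xi,\zeta)$ by Proposition~\ref{pro:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $x^1,\dots,x^k\in\Sigma$, choose $\xi^i\in X$ with $r(\xi^i)=x^i$. For every
$\gamma\in\Gamma$ and all $i,j$, \eqref{eq:marking} and Corollary~\ref{cor:uniform}
give
\[
 d_a(\xi^i_a,\gamma\xi^j_a)=\delta_a(\xi^i,\gamma\xi^j)
 \xrightarrow[a\to0]{}d_\Sigma(x^i,\gamma x^j).
\]
So $(F_a,d_a)$ converges to $(\Sigma,d_\Sigma)$ in the sense of
Definition~\ref{def:gromov}. By Proposition~\ref{pro:tree}, this limit is the tree
dual to $(S,\lambda)$.
\end{proof}

\begin{rmq}
The bound $\delta_a\ge\delta_0-\eps_a$ holds on all of $X\times X$. With
Corollary~\ref{cor:uniform}, it gives
$\inf_\xi\delta_a(\xi,\gamma\xi)\to\inf_\xi\delta_0(\xi,\gamma\xi)$ for each
$\gamma\in\Gamma$. This is the convergence of marked length spectra, the form in
which the question was raised in \cite{BG}. Also, the dimension matters only in
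Proposition~\ref{pro:tree}. For the higher-dimensional spacetimes of \cite{Bonsante},
the same argument gives the convergence to $(\Sigma,d_\Sigma)$ obtained in
\cite{Bel2}.
\end{rmq}

\end{document}
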